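\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\sd}{\bigtriangleup}

\title{\bf A short proof of Berge's conjecture\\ for two classes of cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berge conjectured that 5 perfect matchings suffice to cover the edges of any bridgeless cubic graph. Sun proved this for cubic graphs with a circuit through all vertices but one, and for bridgeless cubic graphs having a 2-factor with two components. We give one short proof for both classes. It uses only switches along alternating circuits, and it applies to every bridgeless cubic graph in which some two perfect matchings share at most one edge.
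\end{abstract}

\textbf{MSC 2010:} 05C70

\textbf{Keywords:} Berge Conjecture; perfect matching; alternating circuit; cubic graph; hypohamiltonian graph

\section{Introduction}

All graphs are finite and loopless, and parallel edges are allowed. A \emph{circuit} is a connected 2-regular subgraph, and a \emph{$2$-factor} is a spanning 2-regular subgraph. A \emph{perfect matching} is a set of edges containing exactly one edge at each vertex. A \emph{perfect matching cover of order $k$} of a graph $G$ is a list of $k$ perfect matchings, not necessarily distinct, whose union is $E(G)$.

Petersen \cite{Petersen} proved that bridgeless cubic graphs have perfect matchings, and Tutte's theorem \cite{Tutte} shows that one edge of the matching can be prescribed. So these graphs have perfect matching covers. Two well-known conjectures predict that small covers exist.

\begin{conj}[Berge, see \cite{Mazzuoccolo}]\label{Berge}
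If $G$ is a bridgeless cubic graph, then $E(G)$ is the union of $5$ perfect matchings.
\end{conj}

\begin{conj}[Fulkerson \cite{Fulkerson}]\label{Fulkerson}
If $G$ is a bridgeless cubic graph, then some list of $6$ perfect matchings covers each edge of $G$ exactly twice.
\end{conj}

As statements about all bridgeless cubic graphs, the two are equivalent \cite{Mazzuoccolo}. Both are clear for \emph{$3$-edge-colorable} cubic graphs, whose edges split into three perfect matchings. Conjecture \ref{Berge} is also known when there is no nontrivial 3-edge-cut and some three perfect matchings leave at most 4 edges uncovered (Steffen \cite{Steffen}), and when some three perfect matchings leave only 3 edges uncovered (Karab\'a\v{s}, M\'a\v{c}ajov\'a, Nedela and \v{S}koviera \cite{KMNS}). For graphs having a 2-factor with exactly two odd circuits, Sun and Wang \cite{SunWang} obtained a cover of order 11.

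Sun \cite{Sun} proved Conjecture \ref{Berge} for cubic graphs $G$ such that $G-v$ is hamiltonian for some vertex $v$, and for bridgeless cubic graphs with a 2-factor made of two circuits. The first class contains the cubic \emph{hypohamiltonian} graphs, that is, the non-hamiltonian cubic graphs in which $G-v$ is hamiltonian for every $v$. Sun's proof applies an inductive lemma to several auxiliary cubic graphs and then distinguishes a number of cases.

In this paper we give a short, self-contained proof of both results (Theorems \ref{onevertex} and \ref{twocircuits}). In each class, some two perfect matchings share at most one edge, and we show that this is enough (Theorem \ref{main}). That statement is not new either: it is quoted in \cite{KMNS} as a published result, from reference [29] of that paper. We have not seen the proof given there, so our comparisons are with \cite{Sun}.

Several ideas come from \cite{Sun}: the two starting matchings, the plan of covering the remaining edges by three more, and the construction of the fifth matching from two odd circuits. Our Lemma \ref{switch} plays the role of \cite[Lemma 2.1]{Sun}. It is also close in spirit to Little's theorem \cite{Little} that, in a connected graph covered by its perfect matchings, any two edges lie on a circuit which is alternating for some perfect matching. The simplification comes from two extremal choices. The first proves Lemma \ref{switch} in an arbitrary graph in a few lines. The second, in Claim 2 below, ranges over all colorings and uses Kempe switches to replace the case analysis.

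\section{A technical lemma}

Paths and circuits are identified with their edge sets, and $\sd$ denotes symmetric difference. Two circuits \emph{meet} if they have a common vertex, and are \emph{disjoint} otherwise. Let $A$ be a perfect matching. A circuit $D$ is \emph{$A$-alternating} if its edges lie alternately in and out of $A$. In that case $A\sd D$ is again a perfect matching. We use two standard facts without further mention.
\begin{itemize}
\item If $A$ and $B$ are perfect matchings, then $A\sd B$ is a union of disjoint circuits, each of them both $A$-alternating and $B$-alternating.
\item An $A$-alternating circuit contains the edge of $A$ at each of its vertices. In particular, two $A$-alternating circuits that meet have a common edge.
\end{itemize}

\begin{Lemma}\label{switch}
Let $A$ be a perfect matching of a graph, let $D_0$ and $Z$ be $A$-alternating circuits that meet, and let $a\in D_0$ and $b\in Z$. Suppose that no $A$-alternating circuit in $D_0\cup Z$ contains both $a$ and $b$. Then $D_0\cup Z$ contains an $A$-alternating circuit $D$ through $a$ such that
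\begin{enumerate}[$(1)$]
\item $a$ and $b$ lie on the same circuit of $D\sd Z$, and this circuit is $(A\sd Z)$-alternating;
\item either $D=D_0$, or $D$ is disjoint from some $A$-alternating circuit through $b$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Among the $A$-alternating circuits in $D_0\cup Z$ that contain $a$ and satisfy (2), choose $D$ with $|D\setminus Z|$ minimum. Then $D$ shares an edge with $Z$: otherwise $D\subseteq D_0$, so $D=D_0$, but $D_0$ meets $Z$. By hypothesis $a\notin Z$ and $b\notin D$, so both $a$ and $b$ lie in
\[
D\sd Z=(A\sd D)\sd(A\sd Z).
\]
Let $Q$ be the circuit of this set through $b$. It is alternating for both $A\sd D$ and $A\sd Z$, so it remains to show that $a\in Q$.

Suppose $a\notin Q$. Since $A\sd D\sd Q$ is a perfect matching, $D\sd Q$ is a union of disjoint $A$-alternating circuits in $D_0\cup Z$. It contains $a$ and $b$, and by hypothesis they lie on different circuits. Hence its circuit $D'$ through $a$ satisfies (2). Now $Q\neq Z$, because $Q$ avoids $D\cap Z$. So $Q\setminus Z$ is a non-empty subset of $D\setminus Z$, and $D'\setminus Z\subseteq(D\setminus Z)\setminus Q$. This contradicts the choice of $D$.
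\end{proof}

\section{Main results}

We first treat graphs with two almost disjoint perfect matchings, and then check that both of Sun's classes consist of such graphs.

\begin{thm}\label{main}
Let $G$ be a bridgeless cubic graph with perfect matchings $M_1$ and $M_2$ such that $|M_1\cap M_2|\leq1$. Then $G$ has a perfect matching cover of order $5$.
\end{thm}

\begin{proof}
If $M_1\cap M_2=\emptyset$, then $G$ is 3-edge-colorable. So let $M_1\cap M_2=\{e\}$, where $e=u_1u_2$. Form a graph $H$ from $G-e$ as follows: for $i=1,2$, split $u_i$ into two vertices, each keeping one of the two edges at $u_i$, and join these two vertices by a new edge $f_i$. Thus the ends of $f_i$ have degree 2 in $H$, and contracting $f_1$ and $f_2$ gives back $G-e$. Since $e$ is not a bridge, $f_1$ and $f_2$ lie in the same component of $H$.

By a \emph{coloring} we mean a triple $(A,B,C)$ of perfect matchings of $H$ with $A\cup B\cup C=E(H)$ and $f_1,f_2\in B\cap C$. In a coloring, the edges adjacent to $f_i$ must be in $A$, so $f_1,f_2\notin A$. One coloring is obtained by taking $A=E(G)\setminus(M_1\cup M_2)$ and replacing $e$ by $f_1,f_2$ in $M_1$ and $M_2$. Conversely, in any coloring, replacing $f_1,f_2$ by $e$ turns $B$ and $C$ into perfect matchings of $G$. So it suffices to find a coloring in which $A$ is covered by three perfect matchings of $G$.

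\medskip
\noindent\textbf{Claim 1.} \emph{If $N$ and $N'$ are perfect matchings of $H$ and one circuit of $N\sd N'$ contains both $f_1$ and $f_2$, then two perfect matchings of $G$ cover $(N\cup N')\setminus\{f_1,f_2\}$.}
\medskip

The edges of $N\cup N'$ form a spanning subgraph of $H$ whose components are single edges and even circuits. Contracting $f_1$ and $f_2$ shortens one circuit by two, and so gives a spanning subgraph of $G$ of the same kind. Such a subgraph is the union of two perfect matchings. This proves Claim 1.

\medskip
If an $A$-alternating circuit $D$ contains $f_1$ and $f_2$, then Claim 1, applied to $A$ and $A\sd D$, finishes the proof. So we assume that
\begin{equation}\tag{$*$}
\text{in every coloring $(A,B,C)$, no $A$-alternating circuit contains both $f_1$ and $f_2$.}
\end{equation}
Call a circuit \emph{good} for $(A,B,C)$ if it is $A$-alternating, contains $f_1$, and is disjoint from some $A$-alternating circuit through $f_2$. By $(*)$, the circuit of $A\sd B$ through $f_1$ is good.

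\medskip
\noindent\textbf{Claim 2.} \emph{Some coloring $(A,B,C)$ has a good circuit that meets the circuit of $A\sd B$ through $f_2$.}
\medskip

Suppose not. Fix an end $t$ of $f_2$, and choose a coloring $(A,B,C)$ and a good circuit $D$ for it so that the distance in $H$ from $D$ to $t$ is minimum. Let $b$ be the first edge of a shortest path from $D$ to $t$. As $b$ has exactly one end on $D$, it is not in $A$. By the symmetry of $B$ and $C$ we may assume $b\in B$. Let $Z$ and $W$ be the circuits of $A\sd B$ through $b$ and $f_2$, respectively. Then $Z$ meets $D$, while $W$ does not by our supposition. So $Z\neq W$, and $W$ is disjoint from both $D$ and $Z$.

Any circuit in $D\cup Z$ through $f_1$ and $b$ is disjoint from $W$ and is closer to $t$ than $D$ is. By the choice of $D$, no such circuit is $A$-alternating. In particular $f_1\notin Z$. Since also $f_2\notin Z$, the triple $(A\sd Z,B\sd Z,C)$ is a coloring. By Lemma \ref{switch}(1), $D\cup Z$ contains an $(A\sd Z)$-alternating circuit through $f_1$ and $b$. As $W$ is also $(A\sd Z)$-alternating, this circuit is good for the new coloring, contrary to the choice of $D$. This proves Claim 2.

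\medskip
Take a coloring $(A,B,C)$ and a good circuit $D_0$ as in Claim 2. Now let $Y$ and $Z$ be the circuits of $A\sd B$ through $f_1$ and $f_2$, respectively. They are disjoint by $(*)$. Apply Lemma \ref{switch} to $D_0$ and $Z$ with $a=f_1$ and $b=f_2$, and let $D$ be the resulting circuit. By (1), Claim 1 applies to $A\sd D$ and $A\sd Z$, and gives two perfect matchings of $G$ covering $A\setminus(D\cap Z)$. By (2), and since $D_0$ is good, $D$ is disjoint from some $A$-alternating circuit $W$ through $f_2$. Thus $D\cap Z$ has no edge in $Y\cup W$, and it remains to find a perfect matching of $G$ containing $A\setminus(Y\cup W)$.

If $Y$ and $W$ are disjoint, take $A\sd Y\sd W$ and replace $f_1,f_2$ by $e$.

Otherwise we work in $G$, where $A$ has two edges at each of $u_1,u_2$ and one edge at every other vertex. By $(*)$, $Y$ and $W$ become odd circuits $Y'$ and $W'$ of $G$, with $u_1$ only on $Y'$ and $u_2$ only on $W'$. Follow $Y'$ from $u_1$ up to the first vertex $w$ of $W'$, and call this path $P$. Its edges lie alternately in and out of $A$. The first is in $A$, and the last is not, because $W'$ contains all edges of $A$ at its vertices. Hence $(A\sd P)\setminus W'$ is a matching that covers exactly $w$ and the vertices outside $W'$. Adding the perfect matching of the path $W'-w$ gives the required perfect matching of $G$.
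\end{proof}

\begin{thm}[Sun \cite{Sun}]\label{onevertex}
If $G$ is a cubic graph and $G-v$ is hamiltonian for some vertex $v$, then $G$ has a perfect matching cover of order $5$.
\end{thm}

\begin{proof}
Let $K$ be a hamiltonian circuit of $G-v$. Every edge of $G$ lies on a circuit, since all three edges at $v$ end on $K$. So $G$ is bridgeless. As $|V(G)|$ is even, $K$ is odd. Let $uv$ be an edge, and let $M_1$ consist of $uv$ and the perfect matching of the path $K-u$.

Consider the 2-factor $F$ with edge set $E(G)\setminus M_1$. At each vertex other than $u$ and $v$, exactly one edge of $F$ is in $K$. So the circuits of $F$ avoiding $u$ and $v$ are even. Since $|V(G)|$ is even, either $F$ has no odd circuit, or it has exactly two, one through $u$ and one through $v$. In the first case let $M_2$ be a perfect matching of $F$. In the second case let $M_2$ consist of $uv$ and a perfect matching of $F-\{u,v\}$. Then $M_1\cap M_2\subseteq\{uv\}$, and Theorem \ref{main} applies.
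\end{proof}

\begin{cor}[Sun \cite{Sun}]
Conjecture \ref{Berge} holds for hypohamiltonian cubic graphs.
\end{cor}

\begin{thm}[Sun \cite{Sun}]\label{twocircuits}
If a bridgeless cubic graph $G$ has a $2$-factor with exactly two circuits, then $G$ has a perfect matching cover of order $5$.
\end{thm}

\begin{proof}
Let $C_1$ and $C_2$ be the two circuits, and let $M_1$ be the perfect matching formed by the remaining edges. The lengths of $C_1$ and $C_2$ have the same parity. If they are even, then $G$ is 3-edge-colorable. If they are odd, then $M_1$ contains an edge $u_1u_2$ with $u_i$ on $C_i$ for $i=1,2$. Let $M_2$ consist of this edge and the perfect matchings of the paths $C_1-u_1$ and $C_2-u_2$. Then $|M_1\cap M_2|=1$, and Theorem \ref{main} applies.
\end{proof}

\end{document}
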